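\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\title{A short construction of Type II blow-up\\
for supercritical harmonic map heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Equivariant solutions of the harmonic map heat flow
  $\mathbb R^d\to S^d$ can become singular in finite time.  For
  $d\ge7$, Biernat and Seki constructed a sequence of such solutions
  with Type II blow-up rates $(T-t)^{l/\gamma}$.  We give a short proof
  of their theorem, for all the dimensions and rates that it covers.
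  The nonlinear remainder at the equatorial map has a favourable sign,
  which lets us carry out the construction in a Gaussian $L^2$ space,
  without a pointwise bootstrap.  Two explicit barriers then turn the
  $L^2$ asymptotics into the exact rate, with an error of power type.
\end{abstract}

\section{Introduction}

The Dirichlet energy of a map $F:M\to N$ between Riemannian manifolds is
\[
  E(F)=\frac12\int_M|\nabla F|^2\,dV_M .
\]
Eells and Sampson \cite{ES} used its gradient flow to deform a given
map into a harmonic one when $N$ is nonpositively curved.  For
positively curved targets the flow may break down in finite time.  The
basic example is $M=\mathbb R^d$, $N=S^d$, where the flow reads
$\partial_tF=\Delta F+|\nabla F|^2F$.  For $1$-equivariant maps
$F=(\cos u(r,t),\,\sin u(r,t)\,x/r)$, $r=|x|$, it reduces to
\begin{equation}
  \label{eq:u}
  u_t=u_{rr}+\frac{d-1}{r}u_r-\frac{d-1}{2r^2}\sin 2u,\qquad u(0,t)=0 .
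\end{equation}
A singularity forming at the origin at time $T$ has the length scale
$R(t)=1/|u_r(0,t)|$.  It is of Type I if $\sqrt{T-t}/R(t)$ stays
bounded, and of Type II otherwise.

Which type occurs depends on the dimension.  For $d=2$, Type II rates
were predicted in \cite{BHK}, and the stable one was established in
\cite{RS}.  For $3\le d\le6$ there are infinitely many self-similar
solutions \cite{Fan}, all of Type I, and a stable one is known in each
of these dimensions \cite{BDS,AKS}.  For $d\ge7$ self-similar blow-up
is impossible \cite{BW}.  In this range Biernat \cite{B} formally
derived a sequence of Type II rates, and Biernat and Seki \cite{BS}
constructed solutions that realize them.  Ghoul, Ibrahim and Nguyen
\cite{GIN} gave a second construction, which also yields stability in
codimension $l-1$.  Our purpose is to give a much shorter proof of the
main theorem of \cite{BS}, in the following slightly sharper form.

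\begin{Thm}
  \label{th:main}
  Let $d$ and $l$ be integers with $d\ge8$, $l\ge1$ or $d=7$, $l\ge2$,
  and put
  \[
    \gamma=\tfrac12\bigl(d-2-\sqrt{d^2-8d+8}\,\bigr).
  \]
  There are $T,\alpha,\varepsilon>0$ and a smooth solution
  $u:[0,\infty)\times[0,T)\to[0,\pi]$ of \eqref{eq:u}, with compactly
  supported initial data, such that
  \begin{equation}
    \label{eq:rate}
    R(t)=\bigl(\alpha+O((T-t)^{\varepsilon/2})\bigr)(T-t)^{l/\gamma}
    \qquad\text{as }t\to T.
  \end{equation}
  In all these cases $l/\gamma>1/2$, so the blow-up is of Type II.
\end{Thm}

\begin{remark}
  The hypothesis on $(d,l)$ says that $d\ge7$ and $2l>\gamma$.  In the
  borderline case $d=7$, $l=1$ the rate has a logarithmic correction
  \cite{B,BS2,G}.  Like \cite{BS}, we treat neither this case nor
  stability.
\end{remark}

\begin{remark}
  The proof in \cite{BS} propagates weighted pointwise bounds.  It needs
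  the kernel of the linearized semigroup, maximal functions, and
  separate estimates in several regions of space and time.  The proof in
  \cite{GIN} needs an approximate profile of high order, modulation
  theory and a hierarchy of Sobolev energies.  We avoid all of this by
  one observation.  At the equatorial map the nonlinear remainder is a
  \emph{nonnegative} potential $V$.  After completing a square, $V$ has
  to be estimated only on finitely many eigenfunctions, and for these
  H\"older's inequality suffices.  The $L^2$ estimate therefore closes
  by itself (Section~\ref{sec:spectral}).  A second simplification is
  that both barriers are obtained by varying the scale of the stationary
  solution, so no correction term has to be constructed.
\end{remark}

\begin{remark}
  The remaining ideas come from earlier work.  The plan of linearizing
  at the singular steady state, removing the unstable modes
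  topologically and using barriers near the origin is due to Herrero and
  Vel\'azquez \cite{HV,V}, and \cite{BS} adapted it to \eqref{eq:u}.
  Gaussian $L^2$ estimates were used for Type II blow-up in
  \cite{HR,CMR}, and \cite[Section~4]{CMR} points out that in radial
  problems such estimates can be carried inwards by the maximum
  principle.  In \cite{CMR}, however, one linearizes at the concentrated
  profile, builds a time-dependent eigenbasis, and needs $L^\infty$
  bounds to close the energy estimate.  Our topological step is
  Wa\.zewski's argument \cite{W}, with an indefinite quadratic form like
  the one in the cone conditions of invariant manifold theory \cite{MS}.
\end{remark}

\section{Formal derivation of the blow-up rate}
\label{sec:formal}

We fix the notation and recall from \cite{B} why \eqref{eq:rate} is to
be expected.  Only the last paragraph of this section is heuristic, and
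the proof does not rely on it.

Let $\omega=\sqrt{d^2-8d+8}\ge1$.  The polynomial $z^2-(d-2)z+d-1$ has
the roots $\gamma$ and $\gamma+\omega$, and it takes the values $2$ at
$z=1$ and $7-d$ at $z=2$.  Hence
\begin{equation}
  \label{eq:gamma}
  d=2+2\gamma+\omega,\qquad \gamma(\gamma+\omega)=d-1,\qquad
  1<\gamma\le2,
\end{equation}
with $\gamma=2$ only for $d=7$.  Under the hypothesis of
Theorem~\ref{th:main} we thus have
\[
  \lambda:=l-\gamma/2>0 .
\]
In the similarity variables
\[
  y=\frac r{\sqrt{T-t}},\qquad s=-\log(T-t),\qquad
  v(y,s)=\frac\pi2-u(r,t),
\]
equation \eqref{eq:u} takes the form
\begin{equation}
  \label{eq:v}
  v_s=v_{yy}+av_y+\frac{d-1}{2y^2}\sin2v=-Av-Vv,\qquad
  a(y)=\frac{d-1}y-\frac y2,
\end{equation}
where
\begin{equation}
  \label{eq:AV}
  Af=-f''-af'-\frac{d-1}{y^2}f,\qquad
  V=\frac{d-1}{y^2}\Bigl(1-\frac{\sin2v}{2v}\Bigr)\ge0
\end{equation}
(with $V=0$ where $v=0$).  The substitution $f=y^{-\gamma}L(z)$,
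$z=y^2/4$, turns $Af=(n-\gamma/2)f$ into Laguerre's equation
$zL''+(1+\omega/2-z)L'+nL=0$.  Therefore
\[
  A\phi_n=(n-\gamma/2)\phi_n,\qquad
  \phi_n(y):=y^{-\gamma}\,
  \frac{L_n^{(\omega/2)}(y^2/4)}{L_n^{(\omega/2)}(0)},\qquad n\ge0 .
\]
We set
\[
  m(y,s)=e^{-\lambda s}\phi_l(y),\qquad
  \xi=ye^{\lambda s/\gamma}=\frac r{(T-t)^{l/\gamma}} .
\]
Then $m_s=-Am$, and
\begin{equation}
  \label{eq:m}
  m=\xi^{-\gamma}\bigl(1+O(y^2)\bigr)\qquad\text{for }0<y\le1 .
\end{equation}

We look for a solution with $v\approx m$.  This cannot hold at the
origin, where $m$ is infinite.  But \eqref{eq:u} has a stationary
solution $U$ with $\pi/2-U(\xi)\approx\xi^{-\gamma}$ for large $\xi$,
which agrees with \eqref{eq:m}.  So one expects $u\approx U(\xi)$ for
small $y$, and hence $R(t)\approx(T-t)^{l/\gamma}/U'(0)$.

\section{Preliminaries}

Throughout, the constants in $\lesssim$ and $O(\cdot)$ depend only on
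$d$ and $l$.  We begin with the local theory.  As in \cite{BS}, we
regard $\Phi=u/r$ as a radial function on $\mathbb R^{d+2}$, so that
\eqref{eq:u} becomes
\begin{equation}
  \label{eq:Phi}
  \Phi_t=\Delta\Phi+\frac{d-1}{2r^3}\bigl(2r\Phi-\sin 2r\Phi\bigr).
\end{equation}
The last term is smooth in $(x,\Phi)\in\mathbb R^{d+2}\times\mathbb R$.
For bounded $\Phi$, it is bounded uniformly in $x$ together with its
first and second derivatives.  The standard theory of semilinear heat
equations in spaces of bounded functions \cite[Chapter~7]{Lu} therefore
gives the following.

\begin{Prop}
  \label{prop:local}
  Let $\Phi_0\in C_c^\infty(\mathbb R^{d+2})$ be radial.  Then
  \eqref{eq:Phi} has a smooth radial solution with data $\Phi_0$ on a
  maximal interval $[0,t_*)$, such that $\Phi$, $\nabla\Phi$,
  $\nabla^2\Phi$ and $\Phi_t$ are bounded on compact time intervals.  If
  $t_*<\infty$, then $\Phi$ is unbounded.  With respect to the supremum
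  norm, $t_*$ is lower semicontinuous in $\Phi_0$, and $\Phi(\cdot,t)$
  is continuous in $(\Phi_0,t)$.
\end{Prop}

\begin{remark}[Comparison]
  \label{rem:comparison}
  Let $\underline u$ and $\overline u$ be a subsolution and a
  supersolution of the equation in \eqref{eq:u} for $0\le t\le t_1$, on
  $0<r<r_1(t)$ or on $0<r<\infty$.  Assume that they are continuous up
  to the boundary, grow at most linearly, and satisfy
  $\underline u(0,t)\le0\le\overline u(0,t)$.  If
  $\underline u\le\overline u$ on the parabolic boundary, then
  $\underline u\le\overline u$ everywhere.  Indeed, where
  $z=\underline u-\overline u$ is positive we have
  \[
    z_t\le z_{rr}+\frac{d-1}rz_r-\frac{(d-1)\cos2\vartheta}{r^2}z
    \qquad\text{with }\overline u<\vartheta<\underline u .
  \]
  For small $r$ this forces $|\vartheta|<\pi/4$.  So the coefficient of
  $z$ is bounded above, and the usual maximum principle applies.  In
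  particular, the solution $u=r\Phi$ of Proposition~\ref{prop:local}
  stays in $[0,\pi]$ if it starts there.
\end{remark}

Next let $\mathcal H=L^2((0,\infty),\rho\,dy)$, where
$\rho=y^{d-1}e^{-y^2/4}$, with scalar product
$\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.  The Laguerre
polynomials $L_n^{(\omega/2)}$ form an orthogonal basis of
$L^2((0,\infty),z^{\omega/2}e^{-z}dz)$ \cite[Chapter~V]{Sz}, so the
$\phi_n$ form an orthogonal basis of $\mathcal H$.  Let $P$ be the
orthogonal projection onto
$\mathcal H_l=\operatorname{span}(\phi_0,\dots,\phi_l)$, and let
$P^\perp=1-P$.  Since $\mathcal H_l$ has finite dimension,
\begin{equation}
  \label{eq:low}
  |f(y)|\lesssim\|f\|\,y^{-\gamma}(1+y)^{2l}\qquad
  \text{for }f\in\mathcal H_l .
\end{equation}

\begin{Lem}
  \label{lem:gap}
  Let $f=f_1+f_2$, where $f_1\in\mathcal H_l$, $f_2\in C^2([0,\infty))$,
  and $f_2,f_2',f_2''$ grow at most polynomially.  Then
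  \[
    \langle Af,Pf\rangle\le\lambda\|Pf\|^2,\qquad
    \langle Af,P^\perp f\rangle\ge(\lambda+1)\|P^\perp f\|^2 .
  \]
\end{Lem}

\begin{proof}
  We have $Af\in\mathcal H$, because $y^{-2}\in\mathcal H$.  The
  expression $\rho\,(f_2'\phi_n-f_2\phi_n')$ vanishes at infinity, and
  also at $0$ because $d-2-\gamma>0$.  Since $a=\rho'/\rho$, integration
  by parts gives
  $\langle Af,\phi_n\rangle=(n-\gamma/2)\langle f,\phi_n\rangle$.  Both
  claims now follow from Parseval's identity.
\end{proof}

Finally we need the stationary solution.  Its properties are known from
the phase plane analysis in \cite{B}; we include a proof for
completeness.

\begin{Lem}
  \label{lem:U}
  Equation \eqref{eq:u} has a stationary solution $U$ such that $U/r$ is
  smooth on $\mathbb R^{d+2}$, $U'(0)>0$, and
  \begin{equation}
    \label{eq:tail}
    \bigl|\pi/2-U(\xi)-\xi^{-\gamma}\bigr|\lesssim\xi^{-\gamma-1}
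    \qquad\text{for all }\xi>0 .
  \end{equation}
  The function $q(x)=U(e^x)$ satisfies $0<q<\pi/2$, $q'>0$ and
  $q''>-\gamma q'$ on $\mathbb R$.
\end{Lem}

\begin{proof}
  Picard iteration gives a smooth radial stationary solution of
  \eqref{eq:Phi} near the origin with $\Phi(0)=1$.  Put $U=r\Phi$.  Then
  $q''+(d-2)q'=\frac{d-1}2\sin2q$, so $q$ extends to $\mathbb R$.  Both
  $q$ and $q'$ are positive near $-\infty$ and tend to $0$ there.  By
  \eqref{eq:gamma}, the function $Z=\frac\gamma2\sin2q-q'$ satisfies
  \[
    Z'+(\gamma+\omega)Z=\gamma(1+\cos2q)\,q',\qquad
    q''+\gamma q'=(\gamma+\omega)Z .
  \]
  The first identity shows that $Z>0$ as long as $q'>0$.  The second
  then shows that $e^{\gamma x}q'$ increases, so $q'$ never vanishes.
  Hence $q'>0$, $Z>0$ and $q''>-\gamma q'$ on $\mathbb R$.  In
  particular $\frac\gamma2\sin2q>q'>0$, so $0<q<\pi/2$.

  The orbit $(q,q')$ is bounded and $q$ increases, so the orbit tends to
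  the equilibrium $(\pi/2,0)$.  The function $w=\pi/2-q$ solves
  \[
    w''+(d-2)w'+(d-1)w=O(w^3),
  \]
  whose linear part has the exponents $-\gamma$ and $-\gamma-\omega$.
  Thus $w$ decays faster than $e^{-\beta x}$ for every $\beta<\gamma$.
  Since $3\gamma>\gamma+1$ and $\omega\ge1$, variation of constants
  gives $w=he^{-\gamma x}+O(e^{-(\gamma+1)x})$ as $x\to\infty$.  Here
  $h>0$, because $w'>-\frac\gamma2\sin2w>-\gamma w$ makes
  $e^{\gamma x}w$ increasing.  We rescale $U$ so that $h=1$.  This
  proves \eqref{eq:tail} for $\xi\ge1$, and for $\xi\le1$ it is trivial.
\end{proof}

\section{Proof of the main result}
\label{sec:proof}

Let $T=e^{-s_0}$.  From now on $s_0$ is assumed to be large, depending
only on $d$ and $l$.  Define
\[
  \delta=\frac{\min(1,\lambda)}{10},\qquad \mu=\lambda+\delta,\qquad
  \varepsilon=\frac{\delta}{2+\omega/2},\qquad
  b=b(s)=e^{-\varepsilon s},\qquad b_0=b(s_0).
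\]
We shall keep $\|v-m\|$ of order $e^{-\mu s}$ and compare $u$ with
$U(\xi)$ in the region $y\le b(s)$.  The constants are chosen so that
\begin{equation}
  \label{eq:b}
  e^{-\delta s}=b^{2+\omega/2}=b^{1-\gamma+d/2},\qquad
  \xi^{-1}\le b^3/y ;
\end{equation}
the inequality holds because $3\varepsilon\le\lambda/2\le\lambda/\gamma$.
From \eqref{eq:m}, \eqref{eq:tail} and \eqref{eq:b} we get
\begin{equation}
  \label{eq:match}
  |\pi/2-U(\xi)-m|\lesssim\xi^{-\gamma}(\xi^{-1}+y^2)
  \lesssim e^{-\lambda s}b^3y^{-\gamma-1}\qquad\text{for }0<y\le2b .
\end{equation}

The initial data depend on a parameter $p$ in the ball
$B=\{p\in\mathcal H_l:\|p\|\le2\}$.  Let $\chi_1,\chi_2,\chi_3\ge0$ be a
smooth partition of unity on $[0,\infty)$, with supports in $[0,2b_0]$,
$[b_0,2s_0]$ and $[s_0,\infty)$ respectively.  At $s=s_0$ we prescribe
\begin{equation}
  \label{eq:data}
  v=\chi_1\cdot\Bigl(\frac\pi2-U(\xi)\Bigr)
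  +\chi_2\cdot\bigl(m+e^{-\mu s_0}p\bigr)+\chi_3\cdot\frac\pi2 .
\end{equation}
By \eqref{eq:low} and \eqref{eq:b}, on the support of $\chi_2$ we have
$|m+e^{-\mu s_0}p|\lesssim\xi^{-\gamma}s_0^{2l}\le b_0^{2\gamma}s_0^{2l}$,
which is small.  So $u(\cdot,0)$ takes values in $[0,\pi]$, equals
$U(\xi)$ for $y\le b_0$, and vanishes for $y\ge2s_0$.
Proposition~\ref{prop:local} and Remark~\ref{rem:comparison} give a
solution $v_p$ of \eqref{eq:v}, with $0\le u\le\pi$, on a maximal
interval $[s_0,S(p))$, where $S(p)\le\infty$.  Its normalized error
\[
  \psi=\psi_p=e^{\mu s}(v_p-m),
\]
viewed as a function with values in $\mathcal H$, is $C^1$ in $s$ and
jointly continuous on the relatively open set
$\{(p,s):s_0\le s<S(p)\}$.

Initially $\psi_p$ is close to $p$.  The two functions coincide on
$[2b_0,s_0]$.  For $y\ge s_0$ both are $O(e^{\mu s_0}y^{2l})$, and
because of the Gaussian weight the norm of this part tends to $0$ as
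$s_0\to\infty$.  Finally, \eqref{eq:low}, \eqref{eq:b} and
\eqref{eq:match} give
\begin{equation}
  \label{eq:init-point}
  |\psi_p(y,s_0)|+|p(y)|\lesssim b_0^{1-\omega/2}y^{-\gamma-1}
  \qquad\text{for }0<y\le2b_0 ,
\end{equation}
and this part has norm $O(b_0)$, since
$y^{-2\gamma-2}\rho\le y^{\omega-1}$.  Hence
\begin{equation}
  \label{eq:init}
  \|\psi_p(s_0)-p\|\le\tfrac12\qquad\text{for all }p\in B .
\end{equation}

The theorem follows from two lemmas, whose proofs are independent of
each other.  The first says that a bound on $\|\psi\|$ determines the
solution near the origin.  It is proved at the end of this section.

\begin{Lem}
  \label{lem:inner}
  Let $p\in B$ and $s_1<S(p)$.  If $\|\psi\|\le2$ on $[s_0,s_1]$, then
  \begin{equation}
    \label{eq:inner}
    U\bigl(e^{-\sqrt b}\,\xi\bigr)\le u\le U\bigl(e^{\sqrt b}\,\xi\bigr)
    \qquad\text{for }0\le y\le b(s),\quad s_0\le s\le s_1 .
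  \end{equation}
\end{Lem}

The second, proved in Section~\ref{sec:spectral}, concerns the quantities
\[
  X=P\psi,\qquad Y=P^\perp\psi,\qquad D=\|X\|^2-\|Y\|^2 .
\]

\begin{Lem}
  \label{lem:exit}
  Let $p\in B$, and let $s\in[s_0,S(p))$ be a time at which
  $\|\psi\|\le2$.  At that time,
  \[
    \frac d{ds}\|Y\|^2<0\quad\text{if }\|Y\|=1,\qquad\qquad
    \frac{dD}{ds}>0\quad\text{if }D=1 .
  \]
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
  We first note that, for $s_1<S(p)$,
  \begin{equation}
    \label{eq:trap}
    D\le1\text{ on }[s_0,s_1]\quad\Longrightarrow\quad
    \|\psi\|\le2\text{ on }[s_0,s_1].
  \end{equation}
  Indeed, $\|Y(s_0)\|\le1/2$ by \eqref{eq:init}.  At a first time with
  $\|Y\|=1$ we would have $\|\psi\|^2=D+2\|Y\|^2\le3$, so $\|Y\|^2$
  would have a negative derivative by Lemma~\ref{lem:exit}.  This is
  impossible.  Thus $\|Y\|<1$ and $\|\psi\|^2\le3$ on $[s_0,s_1]$.

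  We claim that for some $p\in B$ we have $D<1$ on all of $[s_0,S(p))$.
  Otherwise every $p$ has a first time $s^*(p)\in[s_0,S(p))$ at which
  $D\ge1$.  Then $D<1$ before $s^*$, and $D>1$ immediately after $s^*$.
  The latter is clear if $D(s^*)>1$, and it follows from
  \eqref{eq:trap} and Lemma~\ref{lem:exit} if $D(s^*)=1$.  Hence $s^*$
  is continuous on $B$, and so is
  \[
    \Theta:B\to\mathcal H_l,\qquad \Theta(p)=P\psi_p(s^*(p)).
  \]
  As $D(s^*)\ge1$, the map $\Theta$ has no zero.  By Brouwer's theorem,
  $-2\Theta/\|\Theta\|$ has a fixed point $p$.  For this point
  $\|p\|=2$, and $\Theta(p)$ is a negative multiple of $p$.  On the
  other hand, \eqref{eq:init} gives $D(s_0)\ge\frac94-\frac14>1$.  So
  $s^*(p)=s_0$ and $\|\Theta(p)-p\|\le1/2$, a contradiction.

  Fix $p$ as in the claim.  By \eqref{eq:trap} and
  Lemma~\ref{lem:inner}, the bounds \eqref{eq:inner} hold for all
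  $s<S(p)$.  If $S(p)$ were finite, $u/r$ would stay bounded, by
  \eqref{eq:inner} for $y\le b$ and by $0\le u\le\pi$ for $y\ge b$.
  This contradicts Proposition~\ref{prop:local}, so $u$ is smooth for
  all $t<T$.  Dividing \eqref{eq:inner} by $\xi=r(T-t)^{-l/\gamma}$ and
  letting $r\to0$, we obtain
  \[
    e^{-\sqrt b}\,U'(0)\le(T-t)^{l/\gamma}u_r(0,t)\le e^{\sqrt b}\,U'(0).
  \]
  Since $b=(T-t)^\varepsilon$, this is \eqref{eq:rate} with
  $\alpha=1/U'(0)$.
\end{proof}

For Lemma~\ref{lem:inner} we need the values of the solution on the
curve $y=b(s)$.  They come from a local smoothing estimate, proved in
Section~\ref{sec:short}.

\begin{Lem}
  \label{lem:point}
  Under the hypotheses of Lemma~\ref{lem:inner},
  $|\psi(b(s),s)|\lesssim b(s)^{-d/2}$ for $s_0\le s\le s_1$.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:inner}]
  In similarity variables $u$ solves $\mathcal N(u)=0$, where
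  \[
    \mathcal N(f)=f_s-f_{yy}-af_y+\frac{d-1}{2y^2}\sin2f .
  \]
  Let $f=U(e^\theta\xi)=q(\log y+\lambda s/\gamma+\theta)$ with
  $\theta=\theta(y,s)$.  Then
  \[
    f_s=q'\cdot\Bigl(\frac\lambda\gamma+\theta_s\Bigr),\quad
    yf_y=q'\cdot(1+y\theta_y),\quad
    y^2f_{yy}=q''\cdot(1+y\theta_y)^2+q'\cdot(y^2\theta_{yy}-1).
  \]
  Using $q''+(d-2)q'=\frac{d-1}2\sin2q$ and
  $\lambda/\gamma+1/2=l/\gamma$, we find the identity
  \begin{equation}
    \label{eq:barrier}
    \frac{\mathcal N(f)}{q'}=\frac l\gamma+\theta_s-\theta_{yy}
    -a\theta_y-\frac{q''}{q'}\Bigl(\frac{2\theta_y}y+\theta_y^2\Bigr).
  \end{equation}
  We take $f_\pm=U(e^{\theta_\pm}\xi)$ on $0\le y\le b$, with
  \[
    \theta_+=\sqrt b,\qquad \theta_-=ly^2-\sqrt b .
  \]
  For $\theta_+$ the right side of \eqref{eq:barrier} is
  $l/\gamma+O(\sqrt b)>0$.  For $\theta_-$, since $-q''/q'<\gamma$ and
  $d-2\gamma\ge3$, it is at most
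  \[
    \frac l\gamma-2l(d-2\gamma)+O(\sqrt b)\le-5l+O(\sqrt b)<0 .
  \]
  So $f_+$ is a supersolution and $f_-$ is a subsolution.

  It remains to check that $f_-\le u\le f_+$ on the parabolic boundary.
  At $y=0$ all three functions vanish.  At $s=s_0$ we have $u=U(\xi)$
  and $\theta_-<0<\theta_+$.  At $y=b$, Lemma~\ref{lem:point} and
  \eqref{eq:b} give $|v-m|\lesssim e^{-\mu s}b^{-d/2}=b\,\xi^{-\gamma}$
  and $\xi^{-1}\le b^2$.  Hence, by \eqref{eq:m} and \eqref{eq:tail},
  \[
    \frac\pi2-u=\xi^{-\gamma}\bigl(1+O(b)\bigr),\qquad
    \frac\pi2-f_\pm=\xi^{-\gamma}\bigl(1\mp\gamma\sqrt b+O(b)\bigr),
  \]
  which gives the required order at $y=b$.  By
  Remark~\ref{rem:comparison}, $f_-\le u\le f_+$ for $y\le b$.  This
  implies \eqref{eq:inner}, because $\theta_-\ge-\sqrt b$ and $U$ is
  increasing.
\end{proof}

\section{Estimates for spectral projections}
\label{sec:spectral}

The potential $V$ is not small: near the origin it is as large as the
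singular potential in $A$.  We use only that it is nonnegative and that
it is small on $\mathcal H_l$.

\begin{Lem}
  \label{lem:V}
  Let $v\in\mathcal H$ and let $V$ be given by \eqref{eq:AV}.  Then
  \[
    \int_0^\infty Vf^2\rho\,dy\lesssim\|v\|^{1/4}\|f\|^2\qquad
    \text{for all }f\in\mathcal H_l .
  \]
\end{Lem}

\begin{proof}
  We have $V\lesssim y^{-2}\min(1,v^2)\le y^{-2}|v|^{1/4}$.  Put
  $G=y^{-2-2\gamma}(1+y)^{4l}$.  By \eqref{eq:low} and H\"older's
  inequality,
  \[
    \int_0^\infty Vf^2\rho\,dy
    \lesssim\|f\|^2\int_0^\infty|v|^{1/4}G\rho\,dy
    \le\|f\|^2\|v\|^{1/4}\Bigl(\int_0^\infty G^{8/7}\rho\,dy\Bigr)^{7/8}.
  \]
  The last integral is finite, since
  $\frac87(2+2\gamma)\le\frac{48}7<7\le d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exit}]
  Put $H=X+e^{\delta s}\phi_l\in\mathcal H_l$, so that $e^{\mu s}v=Y+H$.
  By \eqref{eq:v} and $m_s=-Am$,
  \[
    \psi_s=(\mu-A)\psi-V\,(Y+H).
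  \]
  We take scalar products with $Y$ and with $X-Y$, and apply
  Lemma~\ref{lem:gap}:
  \begin{align*}
    \frac12\frac d{ds}\|Y\|^2
    &\le-(1-\delta)\|Y\|^2-\int_0^\infty V\,(Y+H)Y\rho\,dy,\\
    \frac12\frac{dD}{ds}
    &\ge\delta\|X\|^2+(1-\delta)\|Y\|^2
      +\int_0^\infty V\,(Y+H)(Y-X)\rho\,dy .
  \end{align*}
  As $V\ge0$, we can remove $Y$ from both integrals by completing the
  square:
  \[
    (Y+H)Y\ge-\tfrac14H^2,\qquad (Y+H)(Y-X)\ge-\tfrac14(H+X)^2 .
  \]
  Since $\|\psi\|\le2$, we have $\|v\|\lesssim e^{-\lambda s}$, and $H$
  and $H+X$ are elements of $\mathcal H_l$ of norm $O(e^{\delta s})$.
  Lemma~\ref{lem:V} and $2\delta-\lambda/4\le-\lambda/20$ now give
  \[
    \frac12\frac d{ds}\|Y\|^2\le-(1-\delta)\|Y\|^2+Ce^{-\lambda s/20},
    \qquad
    \frac12\frac{dD}{ds}\ge\delta D-Ce^{-\lambda s/20},
  \]
  with $C=C(d,l)$.  Both claims follow once
  $Ce^{-\lambda s_0/20}<\delta$.
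\end{proof}

\section{An a priori short time estimate}
\label{sec:short}

The last step is the usual local $L^2$--$L^\infty$ bound on a parabolic
cylinder of radius $b$.  In one space dimension it follows directly from
Duhamel's formula for the ordinary heat equation.

\begin{proof}[Proof of Lemma~\ref{lem:point}]
  Fix $s\in[s_0,s_1]$, and keep $b=b(s)$ fixed.  Put
  \[
    I=[b/2,2b],\qquad s'=\max(s_0,s-b^2),\qquad M=b^{-(d-1)/2}.
  \]
  We work at points $(y,\tau)\in I\times[s',s]$, where $b(\tau)$ is
  comparable to $b$, and we write $\|\cdot\|_2$ for the norm of
  $L^2(I,dy)$.  The hypothesis $\|\psi\|\le2$ gives
  $\|\psi(\tau)\|_2\lesssim M$.  By \eqref{eq:v},
  \[
    \psi_\tau=\psi_{yy}+a\psi_y+g,\qquad
    g=\mu\psi+\frac{d-1}{y^2}e^{\mu\tau}\Bigl(\frac{\sin2v}2-m\Bigr).
  \]
  Here $|\frac12\sin2v-m|\le|v-m|+|m|^3$.  By \eqref{eq:m} and
  \eqref{eq:b} we have $e^{\mu\tau}|m|\lesssim b^{-1-d/2}$ and
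  $m^2\lesssim b^{4\gamma}$, so $e^{\mu\tau}|m|^3\lesssim b^{-d/2}$.
  Therefore $\|g(\tau)\|_2\lesssim b^{-2}M$.

  Let $\zeta$ be a smooth function supported in $I$, with $\zeta(b)=1$
  and $|\zeta^{(j)}|\lesssim b^{-j}$ for $j\le2$.  On the whole line,
  \[
    (\partial_\tau-\partial_y^2)(\zeta\psi)=g_0+\partial_yg_1,\qquad
    g_0=\zeta g+\bigl(\zeta''-(a\zeta)'\bigr)\psi,\quad
    g_1=(a\zeta-2\zeta')\psi ,
  \]
  where $\|g_0\|_2\lesssim b^{-2}M$ and $\|g_1\|_2\lesssim b^{-1}M$.
  The one-dimensional heat kernel $K_\sigma$ and its derivative have
  $L^2$ norms $O(\sigma^{-1/4})$ and $O(\sigma^{-3/4})$.  Duhamel's
  formula and the Cauchy--Schwarz inequality give
  \[
    |\psi(b,s)|\lesssim\bigl\|K_{s-s'}*(\zeta\psi(s'))\bigr\|_\infty
    +M\int_0^{b^2}\bigl(b^{-2}\sigma^{-1/4}+b^{-1}\sigma^{-3/4}\bigr)
    \,d\sigma .
  \]
  The second term is $O(b^{-1/2}M)=O(b^{-d/2})$.  If $s-s'=b^2$, the
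  Cauchy--Schwarz inequality gives the same bound for the first term.
  Otherwise $s'=s_0$, and the first term is at most
  $\|\zeta\psi(s_0)\|_\infty$, which is
  $O(b^{-\gamma-\omega/2})=O(b^{1-d/2})$ by \eqref{eq:init-point}.
\end{proof}

\end{document}
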